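\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Pu}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Stochastic games with arbitrarily varying rules]{Regularity for nonlinear stochastic games with arbitrarily varying rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{91A15, 35B65, 35J70, 35J92}
\keywords{Dynamic programming principle, H\"older estimate, Harnack inequality, tug-of-war with noise}

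\begin{abstract}
We prove an asymptotic H\"older estimate and a Harnack inequality for the dynamic programming equation of a general two-player stochastic game. The hypotheses are checked at one point at a time, and the probabilities, the noise and the step size may all vary arbitrarily in space. The result covers both the games of Luiro and Parviainen and the discrete Krylov--Safonov estimate of Arroyo, Blanc and Parviainen. For tug-of-war with mean zero noise, it allows the noise to degenerate in any way wherever the probability of a tug is uniformly above $1/2$. A counterexample in high dimensions shows that the number $1/2$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{LP18}, Luiro and Parviainen approached the regularity of game values through the dynamic programming equation
\begin{equation}\label{eq:intro}
u(x)=\frac12\sup_{\mu_1\in\A_1(x)}\int u\,d\mu_1+\frac12\inf_{\mu_2\in\A_2(x)}\int u\,d\mu_2 .
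\end{equation}
Here $\A_1(x)$ and $\A_2(x)$ list the random moves, of length at most $\eps$, that the players can choose at $x$. They proved an asymptotic H\"older estimate for four games: the tug-of-war, the random walk in a ball, any space dependent mixture of these two, and the tug-of-war with noise orthogonal to the move. Their proofs couple two copies of the game, and each coupling uses the exact shape of the noise.

In this paper we prove the estimate for equation \eqref{eq:intro} itself, Theorem \ref{thm:main}. There are two structural assumptions, both about the rules at a single point. Nothing relates the rules at different points, and the constants do not even depend on the ratio of the largest step size to the smallest. We also obtain a Harnack inequality with an exponentially small error.

A model case, treated in Section \ref{sec:tow}, is
\[
u(x)=\frac{\alpha(x)}2\Big\{\sup_{B(x,\eps_x)}u+\inf_{B(x,\eps_x)}u\Big\}+(1-\alpha(x))\int u(x+\eps_xh)\,d\sigma_x(h),
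\]
where the noise $\sigma_x$ is a mean zero probability measure on the unit ball. The estimate holds if, at every point, either $\sigma_x$ dominates a fixed multiple of Lebesgue measure on a fixed ball, or $\alpha(x)\ge\frac12+\tau$ for a fixed $\tau>0$. In the first case $\alpha(x)\in[0,1]$ is arbitrary, and in the second case $\sigma_x$ is. One might hope that any positive lower bound for $\alpha$ would do in the second case, since such a bound already gives barriers of Hopf type. This is false. In Section \ref{sec:sharp} we show that if $\frac12+\tau$ is replaced by any number below $\frac12$, then in high dimensions there is no asymptotic modulus of continuity at all.

Earlier work follows two lines. The coupling method was extended to orthogonal noise with varying probabilities in \cite{AHP17}, and to random walks in ellipsoids of limited distortion in \cite{AP20}. For the games of \cite{LP18} and their variants it gives a Lipschitz estimate when the probabilities are H\"older continuous \cite{ALPR20}; see \cite{PW26} for the dependence of the method on the dimension. The second line is the discrete Krylov--Safonov theory of Arroyo, Blanc and Parviainen \cite{ABP23,ABP22}. It allows rough coefficients, but every step must be uniformly distributed in a ball of fixed radius with a fixed positive probability, and the constants depend on that probability. It therefore covers neither arbitrary mixtures with tug-of-war nor orthogonal noise. Varying step sizes were studied in \cite{AL18} under continuity assumptions on the radius. Theorem \ref{thm:main} improves the scope of these results. As in the theory of Krylov and Safonov \cite{KS80}, the exponent it provides is small.

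We do not use a coupling. Instead, we touch a supersolution from below by cusps $-K|x-y|^\gamma$, an idea of Imbert and Silvestre \cite{IS16}. In terms of the game, one player tries to reach the point $y$. Where the tug dominates the noise, the opponent cannot resist, and no contact occurs away from the vertex. The contact points are thus forced into the region where the noise is nondegenerate, and there we can estimate their measure. The covering arguments are adapted from Savin \cite{Sav07} and from the estimates of contact sets at a positive scale in \cite{KT90,CS09,ABP23}. The counterexample iterates perturbations in small cubes, in the spirit of \cite{CFM05,ASS12,Moo19}, and reaches the exact threshold by concentration of measure.

The games originate in the work of Peres, Schramm, Sheffield and Wilson \cite{PSSW09} on the infinity Laplacian, and in \cite{PS08,MPR12} for the $p$-Laplacian. Estimates that are uniform in the step size give the compactness needed to pass from such games to differential equations.

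\section{The regularity method}

\subsection{Background}

Let $\Omega\subset\R^n$, $n\ge2$, be open. We write $B(x,r)$ for an open ball and $B_r=B(0,r)$. To each $x\in\Omega$ we attach a step size $\eps_x$, with
\[
0<\inf_{x\in\Omega}\eps_x\le\sup_{x\in\Omega}\eps_x\le\eps,
\]
and two nonempty families $\A_1(x)$, $\A_2(x)$ of Borel probability measures on $\ol B(x,\eps_x)$. No regularity or measurability in $x$ is required. Denote the right hand side of \eqref{eq:intro} by $Tu(x)$. We study bounded Borel functions $u:\R^n\to\R$ such that
\begin{equation}\label{eq:DPP}
u(x)=Tu(x)+\eps_x^2f(x),\qquad x\in\Omega,
\end{equation}
where $f$ is a bounded running pay-off.

Once the players have chosen $\mu_1$ and $\mu_2$, the next position has the law $(\mu_1+\mu_2)/2$. We write this position as $x+\eps_xh$, so that $h$ is a random vector with $|h|\le1$, and denote the expectation by $\E$. For a unit vector $e$, let $h_e=h\cdot e$ and $h_\perp=h-h_ee$. We assume that there is $\lambda\in(0,1]$ such that the following two conditions hold at every $x\in\Omega$.

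\begin{enumerate}
\item[(A)] For $i=1,2$ and every Borel set $E\subset B(x,\lambda\eps_x)$,
\[
\sup_{\mu\in\A_i(x)}\mu(E)\ge\lambda\,\eps_x^{-n}|E|.
\]
\item[(B)] For every unit vector $e$ and every choice of either player, the other player has a reply for which $\E h_e\ge0$ and at least one of the following holds:
\begin{enumerate}
\item[(B1)] $\E h_e\ge\lambda$;
\item[(B2)] $\E\big(h_e^2-|h_\perp|^2\big)\ge\lambda$;
\item[(B3)] $\E(h\cdot\xi)_+\ge\lambda$ for every unit vector $\xi$.
\end{enumerate}
\end{enumerate}

Condition (A) says that either player can hit a nearby set of positive measure, by a tug or through the noise. Condition (B) says that a player heading in the direction $e$ can obtain a drift, or a step that is mostly parallel to $e$, or a step that spreads in all directions. The alternative may depend on $x$, on $e$ and on the choice of the opponent.

\begin{theorem}\label{thm:main}
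Assume \textup{(A)} and \textup{(B)}. There are $\delta\in(0,1)$ and $c,C>0$, depending only on $n$ and $\lambda$, with the following properties. If $u$ satisfies \eqref{eq:DPP} and $B_{2R}\subset\Omega$, then
\begin{equation}\label{eq:holder}
|u(x)-u(z)|\le C\Big(\osc_{B_{2R}}u+R^2\sup_{B_{2R}}|f|\Big)\frac{|x-z|^\delta+\eps^\delta}{R^\delta}
\end{equation}
for all $x,z\in B_R$. If moreover $f=0$ and $u\ge0$ in $B_{2R}$, then
\begin{equation}\label{eq:harnack}
\sup_{B_R}u\le C\inf_{B_R}u+Ce^{-cR/\eps}\sup_{B_{2R}}u .
\end{equation}
\end{theorem}

For uniformly elliptic games with constant step size, \eqref{eq:harnack} was proved in \cite{ABP22} with a power of $\eps$ in place of the exponential. It is shown there that some error term is necessary.

\begin{remark}
Condition (A) cannot be omitted. The walk with steps $\pm\eps e_1,\dots,\pm\eps e_n$ satisfies (B3), and every bounded $\eps\mathbb Z^n$-periodic Borel function solves its equation. The qualitative assumption $\inf\eps_x>0$ is also needed, because $\operatorname{sign}x_1$ equals its average over some small ball around every point. Finally, the coefficient of $h_e^2$ in (B2) is optimal; see Section \ref{sec:sharp}.
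\end{remark}

\subsection{Steps of the method}

Suppose that a nonnegative supersolution is small at one point. The first step finds a point of any nearby ball where it is still fairly small. The second step improves this point to a set of positive measure. Both steps may be interrupted by a point whose step size is much larger than the ball, but (A) controls the function on most of a large ball around such a point. The third step combines the two outcomes by a covering argument, and shows that the function is bounded on more than half of the ball. This gives a decay of the oscillation down to the scale $\eps$.

\subsection{Comparison functions}

Until the end of Section \ref{sec:general}, constants depend only on $n$ and $\lambda$. A bounded Borel function $u:\R^n\to[0,\infty)$ is called a \emph{supersolution} in $D\subset\Omega$ if
\[
u(x)\ge Tu(x)-\eps_x^2\qquad\text{for }x\in D.
\]
Conditions (A) and (B) are invariant under translations, dilations and the exchange of the players. If $u$ is a supersolution, $t\ge1$ and $0<\rho\le1$, then $u(y+\rho\,\cdot)/t$ is a supersolution for the rescaled game, whose step sizes are $\eps_x/\rho$.

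Let $u$ be a supersolution in $D$ and $x\in D$. Since $u\ge0$, condition (A) gives
\begin{equation}\label{eq:level}
|\{u>t\}\cap B(x,\lambda\eps_x)|\le\frac{2(u(x)+\eps_x^2)}{\lambda t}\,\eps_x^n,\qquad t>0.
\end{equation}
We say that $\varphi$ \emph{touches} $u$ at $x$ if $\varphi\le u$ in $\R^n$ and $u(x)\le\varphi(x)+\eps_x^2$. In that case, choose $\mu_2\in\A_2(x)$ that minimizes $\int u\,d\mu_2$ up to the error $2\eps_x^2$. Given a unit vector $e$, let $\mu_1$ be the reply in (B). The resulting step satisfies $\E u(x+\eps_xh)\le u(x)+2\eps_x^2$, and so
\begin{equation}\label{eq:touch}
\E(u-\varphi)(x+\eps_xh)+\big(\E\varphi(x+\eps_xh)-\varphi(x)\big)\le3\eps_x^2 .
\end{equation}
The first term is nonnegative. In all three alternatives of (B) we also have
\begin{equation}\label{eq:hopf}
\E(h_e)_+\ge\lambda/2 .
\end{equation}
For (B2) this follows from $\E(h_e)_+\ge\frac12\E|h_e|\ge\frac12\E h_e^2$.

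We use two comparison functions, a Gaussian and the cusp $\varphi(x)=-|x-y|^\gamma$ with $0<\gamma\le\frac12$. If $d=|x-y|\ge2s$, $e=(y-x)/d$ and $|h|\le1$, then Taylor's formula for the cusp reads
\begin{equation}\label{eq:taylor}
\varphi(x+sh)-\varphi(x)=\gamma s^2d^{\gamma-2}\Big[\frac ds\,h_e+\frac{(1-\gamma)h_e^2-|h_\perp|^2}2+\mathcal E\Big],
\end{equation}
where $|\mathcal E|\le Cs/d$.

\section{General games}\label{sec:general}

\subsection{Estimates}

In this subsection $\eta=\min\{1,\inf_x\eps_x^2\}$. This number only serves to select almost extremal points, and does not enter the constants.

\begin{lemma}\label{lem:barrier}
There is $M_1$ with the following property. If $u$ is a supersolution in $B_3$ and $\inf_{B_2}u\le1$, then there is $x\in B_3$ with $u(x)\le M_1$ such that $|x|<\frac12$ or $\eps_x\ge20/\lambda$.
\end{lemma}

\begin{proof}
Let $\Psi(x)=\exp(\kappa(10-|x|^2))$ with $\kappa\ge1$ large. Then
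\[
m:=\sup_{\R^n}(\Psi-u)\ge e^{6\kappa}-1\ge e^\kappa+1 .
\]
Choose $x$ with $\Psi(x)-u(x)>m-\eta$. Then $\Psi(x)>e^\kappa+u(x)$, so $x\in B_3$ and $u(x)<\Psi(x)\le e^{10\kappa}=:M_1$. Moreover, $\Psi-m$ touches $u$ at $x$. Suppose that $|x|\ge\frac12$ and $\eps_x<20/\lambda$, and let $e=-x/|x|$.

\emph{Case $\eps_x\le\lambda/4$.} Take the step $h$ in \eqref{eq:touch}. We have $\Psi(x+\eps_xh)=\Psi(x)\exp(X)$, where
\[
X=2\kappa\eps_x|x|h_e-\kappa\eps_x^2|h|^2 .
\]
Here $\E X\ge-\kappa\eps_x^2$, and \eqref{eq:hopf} gives $\E X_+\ge\kappa\eps_x\lambda/4$. Since $\exp(X)\ge1+X+X_+^2/2$,
\[
\E\Psi(x+\eps_xh)-\Psi(x)\ge\Psi(x)\,\eps_x^2\Big(\frac{\kappa^2\lambda^2}{32}-\kappa\Big).
\]
For large $\kappa$ this contradicts \eqref{eq:touch}.

\emph{Case $\lambda/4<\eps_x<20/\lambda$.} Let $a=\lambda^2/16$. The ball $B(x+2ae,a)$ lies in $B(x,\lambda\eps_x)$. By \eqref{eq:level} it contains a point $y$ with $u(y)\le C\Psi(x)$, where $C$ is independent of $\kappa$. On the other hand, $|y|\le|x|-a$, so $|y|^2\le|x|^2-a/2$ and
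\[
u(y)\ge\Psi(y)-m\ge\big(\exp(\kappa a/2)-1\big)\Psi(x)-1 .
\]
For large $\kappa$ this is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:measure}
There are $M\ge2$ and $c>0$ with the following property. If $u$ is a supersolution in $B_3$ and $\inf_{B_2}u\le1$, then at least one of the following holds:
\begin{enumerate}
\item[(i)] there is $x\in B_3$ with $u(x)\le M$ and $\eps_x\ge20/\lambda$;
\item[(ii)] $|\{u\le M\}\cap B_1|\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\lambda/2$, and fix $K>48/\lambda^2$ such that $K(5^{-\gamma}-10^{-\gamma})\ge M_1+1$. We take $M\ge K$ large and assume that (i) fails. Lemma \ref{lem:barrier} gives $x_0\in B_{1/2}$ with $u(x_0)\le M_1$. For each vertex $y\in Y:=B(x_0,\frac1{10})$ set
\[
m(y)=\inf_{x\in\R^n}\big(u(x)+K|x-y|^\gamma\big),\qquad \varphi_y(x)=m(y)-K|x-y|^\gamma,
\]
and choose $x_y$ with $u(x_y)\le\varphi_y(x_y)+\eta$. Comparison with $x_0$ gives
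\[
u(x_y)+K|x_y-y|^\gamma\le M_1+K10^{-\gamma}+1\le K5^{-\gamma}.
\]
Hence $|x_y-y|\le\frac15$, $x_y\in B_{4/5}$ and $u(x_y)\le K$. In particular $\eps_{x_y}<20/\lambda$, and $\varphi_y$ touches $u$ at $x_y$.

The ball $\mathcal B_y=B(x_y,\lambda\eps_{x_y}/100)$ lies in $B_1$. By \eqref{eq:level}, we have $u\le M$ on at least half of it if $M$ is large. Therefore
\begin{equation}\label{eq:packing}
\sum_i\eps_{x_{y_i}}^n\le C\,|\{u\le M\}\cap B_1|\qquad\text{if the balls $\mathcal B_{y_i}$ are disjoint.}
\end{equation}

Let $N\ge2$ be large. Call a vertex $y$ \emph{near} if $|y-x_y|<N\eps_{x_y}$, and \emph{far} otherwise. We claim that if $y$ is far and $x=x_y$, then
\begin{equation}\label{eq:claim}
\{y'\in Y:|x_{y'}-x|\le\lambda\eps_x/4\}\subset B(x,N\eps_x)\cup B(y,N\eps_x).
\end{equation}
In the proof of this claim, $C$ does not depend on $N$.

Let $d=|x-y|\le1$ and $e=(y-x)/d$, and take the step $h$ in \eqref{eq:touch}. If (B1) or (B2) holds, then for large $N$ the bracket in \eqref{eq:taylor}, with $s=\eps_x$, has expectation at least $\lambda/8$. Thus
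\[
\E\varphi_y(x+\eps_xh)-\varphi_y(x)\ge K\gamma\lambda\eps_x^2/8>3\eps_x^2,
\]
contrary to \eqref{eq:touch}. So (B3) holds. Since $\E h_e\ge0$, the expectation of the bracket is at least $-1$, and \eqref{eq:touch} yields
\begin{equation}\label{eq:gap}
\E(u-\varphi_y)(x+\eps_xh)\le2K\gamma\eps_x^2d^{\gamma-2}.
\end{equation}

Now let $|x_{y'}-x|\le\lambda\eps_x/4$ and $y'\notin B(x,N\eps_x)$. Put
\[
w=\varphi_{y'}-\varphi_y,\qquad p=\nabla w(x),\qquad d_0=\min\{|x-y|,|x-y'|\}\ge N\eps_x .
\]
Both cusps lie below $u$, so $w_+\le u-\varphi_y$ and $w(x_{y'})\ge-\eta\ge-\eps_x^2$. On $\ol B(x,\eps_x)$ we have $|D^2w|\le Cd_0^{\gamma-2}$. It follows that
\[
w(x+\eps_xh)\ge\eps_x\Big(p\cdot h-\frac\lambda4|p|\Big)-C\eps_x^2d_0^{\gamma-2}.
\]
We take positive parts and expectations, and use (B3) and \eqref{eq:gap}. This gives
\[
|p|\le C\eps_xd_0^{\gamma-2}.
\]
On the other hand, $p=K\gamma\big(\Gamma(y'-x)-\Gamma(y-x)\big)$ with $\Gamma(v)=|v|^{\gamma-2}v$. The inverse $\Gamma^{-1}(q)=|q|^{(2-\gamma)/(\gamma-1)}q$ is Lipschitz on every ball of radius $\frac12$ centered on the unit sphere. By homogeneity,
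\[
\min\{|y-y'|,d_0\}\le C|p|\,d_0^{2-\gamma}\le C\eps_x .
\]
If $N>C$, this forces $|y-y'|<N\eps_x$, which proves \eqref{eq:claim}.

It remains to cover $Y$. Apply Vitali's covering lemma to the balls $B(x_y,N\eps_{x_y})$ with $y$ near. By \eqref{eq:packing}, the near vertices have outer measure at most $C|\{u\le M\}\cap B_1|$. Then apply the same lemma to the balls $\mathcal B_y$ with $y$ far. We get disjoint balls $\mathcal B_{y_i}$ whose fivefold enlargements contain $x_{y'}$ for every far $y'$. By \eqref{eq:claim} and \eqref{eq:packing}, the far vertices satisfy the same bound. Hence $|Y|\le C|\{u\le M\}\cap B_1|$.
\end{proof}

\begin{lemma}\label{lem:growth}
There is $H\ge1$ with the following property. If $\eps\le1$, $u$ is a supersolution in $B_4$ and $\inf_{B_{1/2}}u\le1$, then
\[
|\{u>H\}\cap B_{1/2}|\le\tfrac14|B_{1/2}|.
\]
\end{lemma}

\begin{proof}
For $j\ge1$ let
\[
F_j=\{x\in B_4:u(x)\le M^j\},\quad G_j=\bigcup_{x\in F_j}B(x,\lambda\eps_x/5),\quad D_j=B_{1/2}\setminus G_j .
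\]
Each $F_j$ meets $B_{1/2}$, and $\ol F_j\subset G_j$ because $\inf\eps_x>0$. Let $y\in D_{j+1}$ and $\rho=\dist(y,F_j)\in(0,1)$. We apply Lemma \ref{lem:measure} to $M^{-j}u(y+\rho\,\cdot)$. Alternative (i) would give $x\in F_{j+1}$ with $|x-y|<3\rho$ and $\lambda\eps_x/5\ge4\rho$, contrary to $y\notin G_{j+1}$. Since $B(y,\rho)$ does not meet $F_j$, alternative (ii) gives
\[
|(F_{j+1}\setminus F_j)\cap B(y,\rho)|\ge c\rho^n .
\]
Vitali's lemma now yields $|D_{j+1}|\le C|F_{j+1}\setminus F_j|$, and so $\sum_j|D_{j+1}|\le C$. The sets $D_j$ decrease. Hence $|D_j|\le\frac18|B_{1/2}|$ for an index $j=j(n,\lambda)$.

For this $j$, choose disjoint balls $B(x_i,\lambda\eps_{x_i}/5)\subset B_5$, with $x_i\in F_j$, whose fivefold enlargements cover $G_j$. By \eqref{eq:level},
\[
|\{u>H\}\cap G_j|\le\frac{2(M^j+1)}{\lambda H}\sum_i\eps_{x_i}^n\le\frac{CM^j}H .
\]
The last quantity is at most $\frac18|B_{1/2}|$ if $H$ is large.
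\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By scaling we may take $R=1$.

\subsubsection*{\bf Proof of inequality \eqref{eq:holder}}
Fix $y\in B_1$, and write $\omega(s)=\osc_{B(y,s)}u$ and $\|f\|=\sup_{B_2}|f|$. Let $\eps\le\rho\le\frac15$. One of the functions
\[
u-\inf_{B(y,5\rho)}u,\qquad \sup_{B(y,5\rho)}u-u
\]
is at least $\omega(5\rho)/2$ on at least half of $B(y,\rho/2)$. Call it $v$, and redefine it as zero outside $B(y,5\rho)$. For any $t>\inf_{B(y,\rho/2)}v+\rho^2\|f\|$, the function $v(y+\rho\,\cdot)/t$ is a supersolution in $B_4$, possibly after exchanging the players. Lemma \ref{lem:growth} gives $\omega(5\rho)/2\le Ht$. Consequently
\[
\omega(\rho/2)\le\omega(5\rho)-\inf_{B(y,\rho/2)}v\le\Big(1-\frac1{2H}\Big)\omega(5\rho)+\rho^2\|f\| .
\]
Choose $\delta\in(0,1)$ with $10^{-\delta}>1-\frac1{2H}$. Iteration gives
\[
\omega(s)\le Cs^\delta\big(\omega(1)+\|f\|\big)\qquad\text{for }\eps\le s\le1 .
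\]
We take $y=x$ and $s=|x-z|+\eps$. If $s>1$, then \eqref{eq:holder} is trivial.

\subsubsection*{\bf Proof of inequality \eqref{eq:harnack}}
We follow the classical growth argument, used for games in \cite{LPS13,ABP22}, and continue it at the scale $\eps$. We may assume $\eps\le\frac1{16}$. Lemma \ref{lem:barrier}, applied to multiples of $u$, gives
\[
\inf_{B(y,\rho/2)}u\le M_1\inf_{B(y,2\rho)}u\qquad\text{if }\rho\ge\eps\text{ and }B(y,4\rho)\subset B_2 .
\]
Let $I=\inf_{B_1}u$. We use this inequality first along a chain of balls with $\rho=\frac18$, and then for concentric balls. Thus there are $C_1,m>0$ such that
\[
\inf_{B(y,\rho)}u\le C_1\rho^{-m}I\qquad\text{for }y\in B_{3/2},\ \eps\le\rho\le\tfrac1{16}.
\]
By \eqref{eq:holder} there is $L\ge4$ such that $\osc_{B(y,\rho)}u\le\frac15\sup_{B(y,L\rho)}u$ whenever $\rho\ge\eps$ and $B(y,L\rho)\subset B_2$. When both estimates apply and $u(y)>2C_1\rho^{-m}I$, the oscillation is at least $u(y)/2$. There is then a point $y'\in B(y,L\rho)$ with $u(y')>2u(y)$.

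Fix $r>0$ with $Lr\sum_{j\ge0}2^{-j/m}\le\frac14$. Put $\rho_j=\max\{\eps,2^{-j/m}r\}$ and $J=\lfloor1/(4L\eps)\rfloor$, so that $\sum_{j<J}L\rho_j\le\frac12$. If $y_0\in B_1$ and $u(y_0)>2C_1r^{-m}I$, we find successively points $y_{j+1}\in B(y_j,L\rho_j)\subset B_{3/2}$, $j<J$, with $u(y_{j+1})>2u(y_j)$. Hence $u(y_0)\le2^{-J}\sup_{B_2}u$, and \eqref{eq:harnack} follows. \qed

\begin{remark}\label{rem:two}
The proof of \eqref{eq:holder} uses only the two inequalities $u\ge Tu-\eps_x^2\|f\|$ and $u\le T'u+\eps_x^2\|f\|$. Here $T$ and $T'$ may belong to two different games that satisfy (A) and (B).
\end{remark}

\section{Tug-of-war with space dependent noise}\label{sec:tow}

Let $V$ be a symmetric set of moves with $B_1\setminus\{0\}\subset V\subset\ol B_1$. At $x$, the winner of a fair coin toss picks $\nu\in V$. With probability $\alpha(x)\in[0,1]$ the token moves to $x+\eps_x\nu$. With probability $\beta(x)=1-\alpha(x)$ it moves to $x+\eps_xh$, where $h$ is drawn from a mean zero probability measure $\sigma_{x,\nu}$ on $\ol B_1$. The corresponding equation is
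\begin{equation}\label{eq:tow}
u(x)=\frac12\Big(\sup_{\nu\in V}+\inf_{\nu\in V}\Big)\Big\{\alpha(x)u(x+\eps_x\nu)+\beta(x)\int u(x+\eps_xh)\,d\sigma_{x,\nu}(h)\Big\}.
\end{equation}

\begin{corollary}\label{cor:tow}
Let $0<\tau\le\frac14$. Suppose that at every $x\in\Omega$ at least one of the following holds:
\begin{enumerate}
\item[(i)] $\alpha(x)\ge\frac12+\tau$;
\item[(ii)] $\sigma_{x,\nu}(E)\ge\tau|E|$ for every $\nu\in V$ and every Borel set $E\subset B_\tau$;
\item[(iii)] $\alpha(x)\ge\tau$, and $\int(h\cdot\xi)^2\,d\sigma_{x,\nu}\ge\tau$ whenever $|\nu|\ge\frac12$ and $\xi$ is a unit vector orthogonal to $\nu$.
\end{enumerate}
Then Theorem \ref{thm:main} applies to \eqref{eq:tow}, with constants that depend only on $n$ and $\tau$.
\end{corollary}

\begin{proof}
Fix $x$. In cases (ii) and (iii) we may assume $\beta\ge\frac14$, since otherwise (i) holds. For small $\lambda$, condition (A) comes from the tug in cases (i) and (iii), and from the noise in case (ii).

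To check (B), let $e$ and the move $\nu$ of the opponent be given, and put $s=\tau/4$. Suppose first that (i) or (iii) holds and $\nu\cdot e\ge-1+s$. Then the reply $(1-s/2)e$ gives $\E h_e\ge\tau s/4$, which is (B1).

In all other situations we reply with $-\nu$, so that $\E h=0$. In case (i) we now have $\nu\cdot e<-1+s$, and (B2) follows from
\[
\E\big(h_e^2-|h_\perp|^2\big)\ge\alpha(1-4s)-\beta\ge\tau .
\]
In the other two cases we prove (B3). Since $\E(h\cdot\xi)_+\ge\frac12\E(h\cdot\xi)^2$, it suffices to bound $\E(h\cdot\xi)^2$ from below. This is immediate in case (ii). In case (iii) we have $|\nu|\ge\frac12$, and we write $\xi=a\nu/|\nu|+b\xi'$ with a unit vector $\xi'\perp\nu$. If $|a|\ge\sqrt\tau/4$, the tug contributes at least $\tau^2/64$. Otherwise
\[
\Big(\int(h\cdot\xi)^2d\sigma_{x,\nu}\Big)^{1/2}\ge|b|\sqrt\tau-|a|\ge\frac{\sqrt\tau}2,
\]
and the noise contributes at least $\tau/32$.
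\end{proof}

The first three games of \cite{LP18} satisfy (ii) with an absolute $\tau$, for every $\alpha:\Omega\to[0,1]$. The fourth satisfies (iii) with $\tau=\min\{\alpha,\frac1{n+2}\}$. The processes of \cite{ABP23,ABP22} satisfy (ii) with $\alpha=0$, and their extremal inequalities are covered by Remark \ref{rem:two}. The corollary also allows any patchwork of these games, nonsymmetric noise, singular noise in (i) and (iii), and arbitrary step sizes. For example, it applies to every space dependent mixture of the tug-of-war with a random walk in ellipsoids $B_\tau\subset E_x\subset B_1$ centered at the origin.

\section{Tug-of-war with degenerate noise}\label{sec:sharp}

We show that the number $\frac12$ in Corollary \ref{cor:tow} is optimal.

\begin{theorem}\label{thm:sharp}
Let $0<\alpha_0<\frac12$. There is $n_0$ such that the following holds for all $n\ge n_0$ and $0<\eps\le\frac14$. There is a game \eqref{eq:tow} in $\Omega=B_{1/2}$, with $V=B_1$ and step sizes at most $\eps$, such that at every point
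\begin{itemize}
\item either $\alpha(x)=\alpha_0$,
\item or $\alpha(x)=0$ and the noise is uniform on $B_1$.
\end{itemize}
This game has a Borel solution with $0\le u\le1$ and $\osc_{B_\eps}u\ge\frac14$.
\end{theorem}

Put $k=(1-\alpha_0)/\alpha_0>1$. By the proof of Corollary \ref{cor:tow}, with a smaller $s$, these games satisfy (A) and (B) with $\lambda$ independent of $\eps$, once $h_e^2$ in (B2) is replaced by $k'h_e^2$ for some $k'>k$. Thus Theorem \ref{thm:main} fails in high dimensions for every coefficient larger than one in (B2). The example uses two very different step sizes. We do not determine the best threshold in a fixed dimension or for a constant step size, and we do not treat the endpoint $\alpha_0=\frac12$.

Let $\Lambda_+(X)$ and $\Lambda_-(X)$ be the largest and the smallest eigenvalue of a symmetric matrix $X$. For a smooth function $v$ define
\[
\F v=\max\big\{D^2v(e,e):|e|=1,\ \nabla v=|\nabla v|e\big\}+k\Lambda_-(D^2v).
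\]
This operator describes small steps of the game with $\alpha=\alpha_0$ when the noise favors the minimizer. With $\Pu(X)=\Lambda_+(X)+k\Lambda_-(X)$ we have
\begin{equation}\label{eq:FP}
(k+1)\Lambda_-(D^2v)\le\F v\le\Pu(D^2v).
\end{equation}
We construct a function $U$ with $\F U<0$ that is small at the origin and large outside a set of arbitrarily small measure. Two perturbations are used. The first raises the function on most of a cube, but spoils its Hessian on the rest. The second repairs the Hessian by oscillating orthogonally to the gradient, which costs almost nothing for $\F$.

\subsection{Estimates}

Set
\[
m=\min\Big\{1,\frac{k-1}2\Big\},\qquad \eta=\frac m{48k(k+2)} .
\]
In this subsection $c$ and $C$ depend only on $k$, \emph{and not on $n$}. The dimension $n$ is large in terms of $k$, and $|D^jv|$ denotes the norm of a multilinear form.

We start by placing a truncated pole on a set of codimension two that passes close to most points.

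\begin{lemma}\label{lem:pole}
There are an integer $L\ge2$ and a number $A\ge2L^2$, depending only on $k$, with the following property. Let $\chi\ge0$ be smooth on $\R^n$ with $|D\chi|,|D^2\chi|\le1$ and $|D^3\chi|\le n$. Let $v$ be smooth in $\{\chi<1\}$ with $\Lambda_-(D^2v)\le-1$ and $\Lambda_+(D^2v)\le\eta$. Then there are smooth $\psi,\tilde\chi\ge0$ on $\R^n$ such that:
\begin{enumerate}
\item[(a)] $\spt\psi\subset\{\chi<1\}$, $|D^2\psi|\le C$, $|D^3\psi|\le Cn$, and
\[
\Pu(D^2(v+\psi))\le-\eta\quad\text{in }\{\chi<1\};
\]
\item[(b)] $\{\tilde\chi<1\}\subset\{\chi<1\}$, and in $\{\tilde\chi<1\}$ we have
\[
\psi\ge c,\qquad \Lambda_-(D^2(v+\psi))\le-A,\qquad \Lambda_+(D^2(v+\psi))\le\eta A;
\]
\item[(c)] $|D\tilde\chi|\le L$, $|D^2\tilde\chi|\le L^2$ and $|D^3\tilde\chi|\le L^3n$;
\item[(d)] $\{\chi=0\}\setminus\{\tilde\chi=0\}$ lies in a $\mathbb Z^n$-periodic set of density at most $C/n$.
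\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=m/(14k)$. Fix a smooth $1$-periodic function $\phi$ with mean zero, $|\phi'|\le1$ and $\int_0^1(1-(\phi')^2)\le\kappa$. Let $d$ be the largest perfect square not exceeding $n/2$, and let $I_1,I_2$ be disjoint sets of $d$ indices. For $i=1,2$ define
\[
S_i(x)=\frac1d\sum_{l\in I_i}\phi(\sqrt d\,x_l),\qquad
W_i=1-|\nabla S_i|^2=\frac1d\sum_{l\in I_i}\big(1-\phi'(\sqrt d\,x_l)^2\big).
\]
The first and second derivatives of these functions are bounded by $C$, and the third derivatives by $C\sqrt n$. Also $\nabla S_1\perp\nabla S_2$. Take a smooth $b:\R\to[0,1]$ with $b=0$ on $(-\infty,2\kappa]$ and $b=1$ on $[3\kappa,\infty)$, and set
\[
Z=\Big(S_1,\ S_2,\ \theta\big(\chi+b(W_1)+b(W_2)\big)\Big).
\]
We fix $\theta=\theta(k)\in(0,1)$ so small that $|DZ|^2\le1+\kappa$ and $\theta|D^2Z|\le\kappa$. Where $|Z|<\theta$, we have $\chi<1$ and $|\nabla S_i|^2\ge1-3\kappa$.

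Let $K\ge1/\theta$. Until $K$ is fixed, the constants do not depend on it. Put
\[
\Phi=(|Z|^2+K^{-2})^{-m/2},\qquad G=m(|Z|^2+K^{-2})^{-m/2-1}.
\]
For a unit vector $\xi$ and $w=DZ\,\xi$,
\begin{equation}\label{eq:hess}
D^2\Phi(\xi,\xi)=G\Big((m+2)\frac{(Z\cdot w)^2}{|Z|^2+K^{-2}}-|w|^2-Z\cdot D^2Z(\xi,\xi)\Big).
\end{equation}
Where $|Z|<\theta$, the plane spanned by $\nabla S_1$ and $\nabla S_2$ contains a unit vector $\xi$ with $Z\cdot w=0$, and for this vector $|w|^2\ge1-3\kappa$. In this region, therefore,
\[
\Lambda_-(D^2\Phi)\le-(1-4\kappa)G,\quad \Lambda_+(D^2\Phi)\le(m+1+3\kappa)G,\quad |D^2\Phi|\le3G .
\]
Consequently
\begin{equation}\label{eq:pole}
\Pu(D^2\Phi)\le(m+1-k+7k\kappa)G\le-\frac m2G\le-\frac m6|D^2\Phi| .
\end{equation}

Define
\[
\psi=c_1\big(1-b(8\kappa|Z|^2/\theta^2)\big)\Phi,\qquad \tilde\chi=b(12\kappa K^2|Z|^2).
\]
Then $\spt\psi\subset\{|Z|<\theta\}$, and $\psi=c_1\Phi$ where $|Z|\le\theta/2$. We fix $c_1=c_1(k)>0$ so that $|D^2\psi|\le1/(8k)$ where $|Z|\ge\theta/2$. At a point of $\{\chi<1\}$ with $|D^2\psi|\le1/(8k)$,
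\[
\Pu(D^2(v+\psi))\le\eta-k+\frac{k+1}{8k}\le-\eta .
\]
At the other points $|Z|<\theta/2$, and \eqref{eq:pole} gives
\[
\Pu(D^2(v+\psi))\le(k+1)\eta-\frac m{48k}=-\eta .
\]

In $\{\tilde\chi<1\}$ we have $|Z|<1/(2K)$. There $G$ is comparable to $K^{m+2}$, and the first two terms in \eqref{eq:hess} have a nonpositive sum. Hence $\psi\ge c$, and for some $c_2>0$,
\[
\Lambda_-(D^2(v+\psi))\le\eta-2c_2K^{m+2},\qquad \Lambda_+(D^2(v+\psi))\le\eta+CK^{m+1}.
\]
The chain rule gives (c) with $L=\lceil CK\rceil$. Since $m>0$, we can now fix $K=K(k)$ so large that $A=c_2K^{m+2}$ satisfies $A\ge2L^2$ and (b). The derivative bounds in (a) follow from the chain rule.

Finally, $\tilde\chi=0$ at every point where $\chi=0$, $|S_i|\le1/(4K)$ and $W_i\le2\kappa$ for $i=1,2$. For a uniformly distributed point of $[0,1]^n$, the functions $S_i$ and $W_i$ are averages of $d$ independent bounded random variables. Their means are $0$ and at most $\kappa$, respectively. Chebyshev's inequality gives (d).
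\end{proof}

Let $v$ be smooth on a closed cube $Q$ of side $r$, let $g>0$, and let $P\ge n$ be an integer. We call $Q$ \emph{$g$-good} for $v$ if, on $Q$,
\[
r^2\Lambda_-(D^2v)\le-g,\qquad r^2\Lambda_+(D^2v)\le\eta g,\qquad r^2|D^2v|+r^3|D^3v|\le ng .
\]
We call it \emph{$(g,P)$-strict} if, on $Q$,
\[
r^2\F v\le-g,\qquad r^2|D^2v|+r^3|D^3v|\le Pg .
\]
In both cases $\F v<0$ on $Q$. To \emph{refine} $Q$ means to add to $v$ a smooth nonnegative function with compact support in the interior of $Q$, and to divide $Q$ into finitely many equal cubes. These cubes are then classified with respect to the new function.

\begin{lemma}\label{lem:gain}
A $g$-good cube can be refined so that all but a fraction $n^{-1/2}$ of the new cubes are $g'$-good with $g'\ge ng$, and the added function is at least $g'$ on them. The remaining cubes are $(g'',P')$-strict with $n^{-C}g\le g''\le g$ and $P'\le n^C$.
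\end{lemma}

\begin{proof}
We may take $Q=[0,1]^n$ and $g=1$. Let
\[
J=\lceil9\log_2n\rceil,\qquad r_j=n^{-3}L^{-j},\qquad v_0=v,\qquad \chi_0(x)=\sum_{l=1}^nb_0(x_l).
\]
Here $b_0\ge0$ is a smooth cutoff that vanishes on $[2n^{-2},1-2n^{-2}]$ and equals one outside $(n^{-2},1-n^{-2})$, with $|b_0^{(i)}|\le Cn^{2i}$ for $i\le3$. Thus $\chi_0(r_0\,\cdot)$ satisfies the derivative bounds required in Lemma \ref{lem:pole}. For $j=0,\dots,J-1$, we apply that lemma to $A^{-j}r_j^{-2}v_j(r_j\,\cdot)$ and $\chi_j(r_j\,\cdot)$, and set
\[
v_{j+1}=v_j+A^jr_j^2\,\psi(\cdot/r_j),\qquad \chi_{j+1}=\tilde\chi(\cdot/r_j).
\]
Properties (b) and (c) allow the next application. By (a), on $Q$ we have
\[
\Pu(D^2v_J)\le-\eta,\qquad |D^2v_J|\le n+CA^J,\qquad |D^3v_J|\le n+CnA^J/r_J .
\]
Divide $Q$ into cubes of side $r=r_J/n$. For large $n$,
\[
r^2|D^2v_J|+r^3|D^3v_J|\le ng',\qquad\text{where } g':=r^2A^J\ge n^{-8}2^J\ge n .
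\]
Every new cube that meets $\{\chi_J=0\}$ lies in $\{\chi_J<1\}$, because $|D\chi_J|\le1/r_J$. By (b), such a cube is $g'$-good, and $v_J-v\ge cA^Jr_J^2\ge g'$ on it. The numbers $1/r_j$ are integers, so by (d) the other cubes have total measure at most
\[
4/n+CJ/n\le n^{-1/2}.
\]
By \eqref{eq:FP} they are $(\eta r^2,\lceil nA^J/\eta\rceil)$-strict. Since $J\le C\log n$, these parameters are as claimed.
\end{proof}

\begin{lemma}\label{lem:repair}
A $(g,P)$-strict cube can be refined so that all but a fraction $P^{-1/2}$ of the new cubes are $\frac12P^{-48}g$-good. The remaining cubes are $(\frac12P^{-50}g,P^4)$-strict.
\end{lemma}

\begin{proof}
Again let $Q=[0,1]^n$ and $g=1$. We first show that
\begin{equation}\label{eq:critical}
|\{|\nabla v|\le2P^{-5}\}|\le P^{-1}.
\end{equation}
On a cube of side $P^{-3}$ the Hessian varies by at most $P^{-3/2}$. By \eqref{eq:FP}, there is a unit vector $\zeta$ with $D^2v(\zeta,\zeta)\le-1/(2k+2)$ throughout this cube. On each line parallel to $\zeta$, the part of the cube where $|\nabla v|\le2P^{-5}$ then has length at most $CP^{-5}$. The projection of the cube along $\zeta$ has area at most $\sqrt n\,P^{-3(n-1)}$. So the set in question fills at most a fraction $C\sqrt n\,P^{-2}$ of the cube, and \eqref{eq:critical} follows.

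Now divide $Q$ into cubes $Q'$ of side $P^{-10}$. On each of them, $\nabla v$ and $D^2v$ vary by at most $P^{-8}$. Let $z$ be the center of $Q'$. If $|\nabla v(z)|<P^{-5}$, we leave $v$ unchanged on $Q'$. By \eqref{eq:critical}, such cubes have total measure at most $P^{-1}$.

Otherwise let $e=\nabla v(z)/|\nabla v(z)|$, and let $\zeta$ be a unit eigenvector for $\Lambda_-(D^2v(z))$. Choose a unit vector $\xi$ orthogonal to both. Take a smooth $1$-periodic function $\phi$ with $\phi''=-1$ outside $[0,1/P]+\mathbb Z$ and
\[
0\le\phi\le1,\qquad|\phi'|\le1,\qquad|\phi''|\le CP,\qquad|\phi'''|\le CP^2 .
\]
Let $0\le\chi\le1$ be a product of one-dimensional cutoffs, with compact support in the interior of $Q'$, that equals one at distance at least $P^{-12}$ from $\partial Q'$. We can arrange that $|D^j\chi|\le C(\sqrt n\,P^{12})^j\le P^{13j}$ for $j=1,2,3$. Set
\[
\psi(x)=P^{-32}\chi(x)\,\phi(P^{17}\xi\cdot x).
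\]
Then
\[
|\nabla\psi|\le2P^{-15},\qquad |D^2\psi-P^2\chi\phi''\,\xi\otimes\xi|\le3P^{-2},\qquad |D^3\psi|\le CP^{21}.
\]
On $Q'$ the gradient of $v+\psi$ is within $2P^{-8}$ of $\nabla v(z)$. Its direction $e'$ thus satisfies $|\xi\cdot e'|\le|e'-e|\le4P^{-3}$. It follows that
\begin{align*}
D^2(v+\psi)(e',e')&\le D^2v(z)(e,e)+CP^{-2}+CP^3(\xi\cdot e')^2,\\
D^2(v+\psi)(\zeta,\zeta)&\le\Lambda_-(D^2v(z))+CP^{-2}.
\end{align*}
Hence $\F(v+\psi)\le\F v(z)+CP^{-2}\le-\frac12$ on $Q'$.

Finally, divide all the cubes $Q'$ into cubes of side $P^{-25}$. Since $|D^2(v+\psi)|\le CP^3$, each of them is $(\frac12P^{-50},P^4)$-strict. On a small cube where $\chi=1$ and $\phi''=-1$, we have
\[
D^2(v+\psi)=D^2v-P^2\xi\otimes\xi,\qquad |D^2v|\le P,
\]
so this cube is $\frac12P^{-48}$-good. The cutoff excludes a fraction at most $2nP^{-2}$ of $Q'$. The small cubes that meet $\{\phi''\ne-1\}$ lie in parallel slabs of width $2P^{-18}$ and period $P^{-17}$. Integration along a coordinate direction with $|\xi_l|\ge n^{-1/2}$ shows that these slabs fill at most a fraction $C/P$ of $Q'$. Altogether we have excluded a fraction $C/P\le P^{-1/2}$ of $Q$.
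\end{proof}

\begin{lemma}\label{lem:U}
Let $n\ge n_0(k)$. For every $\vartheta>0$ there is a smooth function $U\ge0$ on $[-1,1]^n$ such that
\[
\F U<0,\qquad U(0)=\tfrac14,\qquad |\{U<1\}|\le\vartheta .
\]
\end{lemma}

\begin{proof}
Let $C_0\ge51$ bound the exponents in Lemma \ref{lem:gain}, and put $q=1/(4C_0(C_0+2))$. Give a $g$-good cube the weight $g^{-q}$, and a $(g,P)$-strict cube the weight $(P^{C_0+1}/g)^q$. After a refinement by Lemma \ref{lem:gain} or Lemma \ref{lem:repair}, the average of the new weights is at most the old weight times
\[
n^{-q}+n^{-1/2}n^{1/4}\qquad\text{or}\qquad P^{-q}+P^{-1/2}P^{1/4},
\]
respectively. Since $q$ does not depend on $n$, both factors are at most $\frac12$ for large $n$.

Start from the function $(n-|x|^2)/(4n)$ and the $2^n$ unit cubes of $[-1,1]^n$. These cubes are $\frac1{2n}$-good. In each round we refine every cube of the current family. We then remove from the family the good cubes produced by Lemma \ref{lem:gain} with $g'\ge1$. On the removed cubes the function is at least one. All cubes that stay in the family have $g\le1$, and therefore weight at least one. After $j$ rounds their total measure is thus at most $2^{-j}2^n(2n)^q$. We stop when this number is below $\vartheta$. The value at the origin never changes, because the origin is a vertex of the initial cubes.
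\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Take $U$ from Lemma \ref{lem:U} with $\vartheta=\eps^2|B_\eps|/4$, and let $E=\{x\in B_1:U(x)\ge1\}$. Let $\zeta(x)$ be a Borel choice of a unit eigenvector for $\Lambda_-(D^2U(x))$, and let $\sigma_0$ be the uniform distribution on $B_1$. The noise will not depend on the move. For small $s\in(0,\eps)$ we define the game by
\begin{align*}
&\eps_x=\eps,&&\alpha(x)=0,&&\sigma_x=\sigma_0&&\text{in }\Omega\cap E,\\
&\eps_x=s,&&\alpha(x)=\alpha_0,&&\sigma_x=\tfrac{1-s}2\big(\delta_{\zeta(x)}+\delta_{-\zeta(x)}\big)+s\sigma_0&&\text{in }\Omega\setminus E .
\end{align*}

We claim that $TU\le U$ in $\Omega\setminus E$ if $s$ is small. Let $x+sh$ maximize $U$ on $\ol B(x,s)$, and bound the infimum from above by $U(x-sh)$. Then
\[
TU(x)-U(x)\le\frac{\alpha_0s^2}2\Big(D^2U(x)(h,h)+k\Lambda_-(D^2U(x))+O(s)\Big),
\]
uniformly in $x$. If the claim failed along a sequence $s\to0$, we would obtain limits $x\in\ol\Omega$ and $|h|\le1$ with
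\[
D^2U(x)(h,h)+k\Lambda_-(D^2U(x))\ge0,
\]
where $h=\nabla U(x)/|\nabla U(x)|$ unless $\nabla U(x)=0$. Since $\Lambda_-(D^2U)<0$ by \eqref{eq:FP}, we have $D^2U(x)(h,h)>0$, and the inequality persists for $h/|h|$. This contradicts $\F U(x)<0$ and proves the claim.

On $B_1$ define
\[
\ol u=\min\{U,1\},\qquad \underline u(x)=\frac{1+|x|^2}2\,\mathbf 1_E(x),
\]
and extend both functions by zero. Then $0\le\underline u\le\ol u\le1$. We have $T\ol u\le\ol u$ in $\Omega\setminus E$ by the claim, and in $\Omega\cap E$ because $\ol u=1$ there. Also $T\underline u\ge\underline u$ in $\Omega$. This is trivial outside $E$, and for $x\in\Omega\cap E$,
\[
T\underline u(x)\ge\frac{1+|x|^2}2+\frac{n\eps^2}{2(n+2)}-\frac{\vartheta}{|B_\eps|}\ge\underline u(x).
\]

We obtain a solution by iteration, as in \cite{LPS14}. Let $u_0=\underline u$, and let $u_{j+1}=Tu_j$ in $\Omega$ and $u_{j+1}=\underline u$ elsewhere. These Borel functions increase to a limit $u$ with $\underline u\le u\le\ol u$. With probability at least $a=(1-\alpha_0)s$, each step is uniform in a ball of radius at least $s$. We compare $Tu_i$ with $Tu_j$ and let $i\to\infty$, which gives
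\[
\sup(u-u_{j+1})\le(1-a)\sup(u-u_j)+\frac1{|B_s|}\int_\Omega(u-u_j)\,dx .
\]
The integral tends to zero, so the convergence is uniform and $u=Tu$ in $\Omega$.

Finally, $u(0)\le\ol u(0)=\frac14$, while $u\ge\underline u\ge\frac12$ on $E$. Since $E$ meets $B_\eps$, we conclude that $\osc_{B_\eps}u\ge\frac14$. \qed

\begin{thebibliography}{PSSW09}

\bibitem[ASS12]{ASS12}
S.~N. Armstrong, L.~Silvestre, and C.~K. Smart.
Partial regularity of solutions of fully nonlinear, uniformly elliptic equations.
{\em Comm. Pure Appl. Math.}, 65:1169--1184, 2012.

\bibitem[ABP22]{ABP22}
\'A.~Arroyo, P.~Blanc, and M.~Parviainen.
Local regularity estimates for general discrete dynamic programming equations.
{\em J. Math. Pures Appl.}, 167:225--256, 2022.

\bibitem[ABP23]{ABP23}
\'A.~Arroyo, P.~Blanc, and M.~Parviainen.
H\"older regularity for stochastic processes with bounded and measurable increments.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 40:215--258, 2023.

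\bibitem[AHP17]{AHP17}
\'A.~Arroyo, J.~Heino, and M.~Parviainen.
Tug-of-war games with varying probabilities and the normalized $p(x)$-Laplacian.
{\em Commun. Pure Appl. Anal.}, 16:915--944, 2017.

\bibitem[AL18]{AL18}
\'A.~Arroyo and J.~G. Llorente.
A priori H\"older and Lipschitz regularity for generalized $p$-harmonious functions in metric measure spaces.
{\em Nonlinear Anal.}, 168:32--49, 2018.

\bibitem[ALPR20]{ALPR20}
\'A.~Arroyo, H.~Luiro, M.~Parviainen, and E.~Ruosteenoja.
Asymptotic Lipschitz regularity for tug-of-war games with varying probabilities.
{\em Potential Anal.}, 53:565--589, 2020.

\bibitem[AP20]{AP20}
\'A.~Arroyo and M.~Parviainen.
Asymptotic H\"older regularity for the ellipsoid process.
{\em ESAIM Control Optim. Calc. Var.}, 26, Paper No.~112, 2020.

\bibitem[CS09]{CS09}
L.~Caffarelli and L.~Silvestre.
Regularity theory for fully nonlinear integro-differential equations.
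{\em Comm. Pure Appl. Math.}, 62:597--638, 2009.

\bibitem[CFM05]{CFM05}
S.~Conti, D.~Faraco, and F.~Maggi.
A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions.
{\em Arch. Ration. Mech. Anal.}, 175:287--300, 2005.

\bibitem[IS16]{IS16}
C.~Imbert and L.~Silvestre.
Estimates on elliptic equations that hold only where the gradient is large.
{\em J. Eur. Math. Soc.}, 18:1321--1338, 2016.

\bibitem[KS80]{KS80}
N.~V. Krylov and M.~V. Safonov.
A property of the solutions of parabolic equations with measurable coefficients.
{\em Izv. Akad. Nauk SSSR Ser. Mat.}, 44:161--175, 1980.

\bibitem[KT90]{KT90}
H.-J. Kuo and N.~S. Trudinger.
Linear elliptic difference inequalities with random coefficients.
{\em Math. Comp.}, 55:37--53, 1990.

\bibitem[LP18]{LP18}
H.~Luiro and M.~Parviainen.
Regularity for nonlinear stochastic games.
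{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1435--1456, 2018. arXiv:1509.07263.

\bibitem[LPS13]{LPS13}
H.~Luiro, M.~Parviainen, and E.~Saksman.
Harnack's inequality for $p$-harmonic functions via stochastic games.
{\em Comm. Partial Differential Equations}, 38:1985--2003, 2013.

\bibitem[LPS14]{LPS14}
H.~Luiro, M.~Parviainen, and E.~Saksman.
On the existence and uniqueness of $p$-harmonious functions.
{\em Differential Integral Equations}, 27:201--216, 2014.

\bibitem[MPR12]{MPR12}
J.~J. Manfredi, M.~Parviainen, and J.~D. Rossi.
On the definition and properties of $p$-harmonious functions.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 11:215--241, 2012.

\bibitem[Moo19]{Moo19}
C.~Mooney.
A proof of the Krylov--Safonov theorem without localization.
{\em Comm. Partial Differential Equations}, 44:681--690, 2019.

\bibitem[PSSW09]{PSSW09}
Y.~Peres, O.~Schramm, S.~Sheffield, and D.~B. Wilson.
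Tug-of-war and the infinity Laplacian.
{\em J. Amer. Math. Soc.}, 22:167--210, 2009.

\bibitem[PS08]{PS08}
Y.~Peres and S.~Sheffield.
Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian.
{\em Duke Math. J.}, 145:91--120, 2008.

\bibitem[PW26]{PW26}
Y.~Peres and H.~Wang.
Harnack inequality for $p$-harmonic functions: probabilistic and analytic approaches.
Preprint, arXiv:2604.10142, 2026.

\bibitem[Sav07]{Sav07}
O.~Savin.
Small perturbation solutions for elliptic equations.
{\em Comm. Partial Differential Equations}, 32:557--578, 2007.

\end{thebibliography}

\end{document}
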